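\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defi}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\fqbar}{\overline{\F}_q}
\newcommand{\Gbar}{\overline G}
\newcommand{\Tbar}{\overline T}
\newcommand{\calf}{\mathcal F}
\newcommand{\calz}{\mathcal Z}
\newcommand{\bb}{\mathfrak b}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\trp}[1]{[\![#1]\!]}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Aut}{Aut}
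\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\rk}{rk}

\title{A short construction of the Benson--Solomon 2--local finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Levi and Oliver proved that for each odd prime power $q$, a Sylow
2--subgroup of $\Spin_7(q)$ carries a saturated fusion system with one class
of involutions, in which the centralizer of an involution is the fusion system
of $\Spin_7(q)$, and that this system has a unique centric linking system. We
give a short proof of their theorem. The morphisms are described directly,
instead of by generators, and saturation is reduced to two braid relations.
One of them holds by inspection. The other amounts to the equation
$2u^2+u+1=0$ in the 2--adic integers.
\end{abstract}

\maketitle

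In his characterization of Conway's third group, Solomon \cite{So} met a
pattern of 2--fusion which he could exclude only by looking at odd primes. In
this pattern there is a single class of involutions, and their centralizers
have the 2--fusion of $\Spin_7(q)$. Benson \cite{Be} later found candidates
for the classifying spaces of the missing groups, as homotopy fixed points of
Adams operations on the space $BDI(4)$ of Dwyer and Wilkerson \cite{DW}. Levi
and Oliver \cite{LO1,LO2} then proved that Solomon's pattern occurs in a
saturated fusion system $\calf_{\Sol}(q)$, and that this system has a unique
centric linking system. It therefore defines a 2--local finite group in the
sense of \cite{BLO}. This is their main theorem \cite[Theorem 2.1]{LO1},
restated as Theorem \ref{main} below, and our purpose is to give a short proof
of it for all odd $q$.

We know of two earlier constructions. Levi and Oliver take the fusion system
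generated by that of $G=\Spin_7(q)$ and one further automorphism. They must
then show that a composite of generators which fixes the central involution
$z$ is induced by $G$. For this they classify the elementary abelian
2--subgroups of $G$ and their automizers, introduce an invariant of those of
rank four, and use a theorem of Dwyer and Wilkerson on lifting $GL_3(2)$ to
the 2--adic integers. Aschbacher and Chermak \cite{AC} obtain the systems from
a detailed study of an amalgamated free product. None of these steps is needed
here.

Our starting point is that $z$ should play no special role among the
involutions. So if a 2--group $P$ is embedded in $G$, with $z$ in the image,
then for each central involution $y\in P$ there should be a second embedding,
defined up to conjugacy, which sends $y$ to $z$. Any transitive rule for
making these changes determines a saturated fusion system, and transitivity is
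a condition on just three involutions at a time. We check it in the algebraic
group $\Spin_7(\fqbar)$, treating the Frobenius map as one more element which
commutes with $P$. There, three distinct commuting involutions, the first of
which is $z$, can be in only two positions up to conjugacy. Each position
gives one braid relation.

Several ingredients come from earlier work. The coordinates on the centralizer
of a four--group, and the involution $\tau$, are those of \cite{LO1}. The idea
of twisting a permutation of these coordinates by a 2--adic unit is taken from
\cite{LO2}, which was written after Chermak noticed that the untwisted system
is not saturated; there is a corresponding twist in \cite{AC}. The last step
in the proof of Proposition \ref{glue} adapts the argument for
\cite[Proposition 1.1]{LO1}, and the importance of subgroups of rank three is
already visible in \cite[Proposition 1.2]{LO1}. Descent along the Frobenius
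map is used in \cite{Be,LO1,AC}, and the way we apply Lang's theorem is
standard for groups of Lie type. The discriminant $-7$ of our quadratic
equation reflects the known fact that the Weyl group of $DI(4)$ has character
field $\Q(\sqrt{-7})$. What we add is the direct description of the morphisms
and the reduction to braid relations.

The statement about linking systems is now a special case of a theorem of
Chermak \cite{Ch} (see also \cite{O2,GL}). We do not use that theorem. As in
\cite{LO1} we apply the obstruction theory of \cite{BLO}, but we do so without
determining any automizer. No result of \cite{LO1,LO2,AC,DW} is assumed in the
proof. The separate results of \cite{LO1} on exoticity and on $BDI(4)$ are not
treated here.

Section \ref{s:glue} shows how a rule of the above kind gives a saturated
fusion system. The rule for $\Spin_7(q)$ is constructed in Section
\ref{s:sol}, and linking systems are handled in Section \ref{s:link}. An
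appendix contains the few computations in the Clifford algebra which we need.


\section{Building a fusion system from an involution centralizer}
\label{s:glue}

We begin by fixing terminology; the general reference is \cite{AKO}. Write
$c_g$ for the map $x\mapsto gxg^{-1}$. A \emph{fusion system} $\calf$ over a
finite 2--group $S$ has the subgroups of $S$ as objects and certain
monomorphisms as morphisms. These include the conjugations by elements of $S$,
and are closed under composition, restriction, and inversion of isomorphisms.
A subgroup $P\le S$ is \emph{fully automized} if
$\Aut_S(P)\in\Syl_2(\Aut_\calf(P))$. It is \emph{receptive} if every
$\varphi\in\Iso_\calf(Q,P)$ extends in $\calf$ to
\[ N_\varphi=\{g\in N_S(Q)\mid \varphi c_g\varphi^{-1}\in\Aut_S(P)\}. \]
The system is \emph{saturated} if every subgroup is $\calf$--conjugate to one
with both properties. This form of the definition is due to Roberts and
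Shpectorov \cite{RS}, and is equivalent to the one in \cite{BLO,LO1}
\cite[Proposition I.2.5]{AKO}. If $G$ is finite and $S\in\Syl_2(G)$, then by
Sylow's theorem each $P\le S$ with $N_S(P)\in\Syl_2(N_G(P))$ is fully
automized and receptive in the fusion system $\calf_S(G)$ of $G$ (see
\cite[Theorem I.2.3]{AKO}). For $z\in Z(S)$, the centralizer $C_\calf(z)$
consists of the morphisms $P\to Q$ which extend to morphisms
$P\gen z\to Q\gen z$ in $\calf$ fixing $z$.

For the rest of the section, $G$ is any finite group, $z\in Z(G)$ is an
involution, and $S\in\Syl_2(G)$. For a finite 2--group $P$, let $I(P)$ be the
set of involutions in $Z(P)$. Let $\Emb(P)$ be the set of $G$--conjugacy
classes $[\varphi]$ of monomorphisms $\varphi\colon P\to G$ whose image
contains $z$. We call $\varphi^{-1}(z)\in I(P)$ the \emph{base point} of
$\varphi$ and of its class.

\begin{Defi}\label{rule}
A \emph{rebasing rule} for $(G,z)$ assigns to each finite 2--group $P$, each
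$\rho\in\Emb(P)$, and each $y\in I(P)$, a class $\rho^y\in\Emb(P)$ with base
point $y$, subject to the following conditions.
\begin{enumerate}
\item[(R1)] If $y$ is the base point of $\rho$, then $\rho^y=\rho$.
\item[(R2)] If $\alpha\colon P'\to P$ is a monomorphism whose image contains
the base point of $\rho$, and $y\in P'$ is such that $\alpha(y)\in I(P)$, then
$(\rho\alpha)^y=\rho^{\alpha(y)}\alpha$.
\item[(R3)] $(\rho^y)^{y'}=\rho^{y'}$ for all $y,y'\in I(P)$.
\end{enumerate}
\end{Defi}

\begin{Prop}\label{glue}
If $(G,z)$ has a rebasing rule, then there is a saturated fusion system
$\calf$ over $S$ in which all involutions are conjugate, and such that
$C_\calf(z)=\calf_S(G)$.
\end{Prop}

\begin{proof}
When $z\in Q\le S$, let $\iota_Q\in\Emb(Q)$ be the class of the inclusion. For
each involution $x\in S$, use Sylow's theorem to choose a representative
\[ \chi_x\colon C_S(x)\longrightarrow S \]
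of the class $(\iota_{C_S(x)})^x$. Thus $\chi_x(x)=z$, and by (R1) we can take
$\chi_z=\Id_S$.

\smallskip\noindent\textbf{Step 1.}
Let $P\le S$, and let $\varphi\colon P\to S$ be a monomorphism. Say that
$\varphi$ is \emph{compatible at} $x\in I(P)$ if
\[ [\chi_{\varphi(x)}\varphi]=[\chi_x|_P]\quad\text{in }\Emb(P). \]
We claim that this condition is independent of $x$. Fix $x,y\in I(P)$, and set
$Q=\varphi(P)\gen z$, so that $\varphi(x),\varphi(y)\in I(Q)$. Condition (R2),
applied to the inclusion $Q\le C_S(\varphi(x))$, gives
$[\chi_{\varphi(x)}|_Q]=\iota_Q^{\varphi(x)}$; and likewise for $y$. So by
(R2) and (R3),
\[ [\chi_{\varphi(x)}\varphi]^y
 =\bigl(\iota_Q^{\varphi(x)}\bigr)^{\varphi(y)}\varphi
 =\iota_Q^{\varphi(y)}\varphi
 =[\chi_{\varphi(y)}\varphi]. \]
When $\varphi$ is the inclusion, this reads $[\chi_x|_P]^y=[\chi_y|_P]$. Hence
compatibility at $x$ implies compatibility at $y$.

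\smallskip\noindent\textbf{Step 2.}
Let $\Hom_\calf(P,Q)$ be the set of monomorphisms $P\to Q$ which are
compatible at every point of $I(P)$. Suppose that $\varphi$ is one of these
and that $1\ne P'\le P$, and choose $x\in I(P)$ and $x'\in I(P')$. Both are
central in $P'\gen x$. The restriction of $\varphi$ to $P'\gen x$ is
compatible at $x$, hence at $x'$, and so $\varphi|_{P'}$ is compatible at
$x'$. Thus $\calf$ is closed under restriction. Closure under composition, and
under inversion of isomorphisms, is now immediate from the definition.

Since $\chi_z=\Id_S$, testing compatibility at $z$ shows that
\begin{equation}\label{fixz}
\{\varphi\in\Hom_\calf(P,S)\mid\varphi(z)=z\}=\Hom_G(P,S)
\qquad\text{whenever } z\in P\le S.
\end{equation}
Each morphism of $\calf_S(G)$ extends in $\calf_S(G)$ to a subgroup containing
$z$. So $\calf$ is a fusion system containing $\calf_S(G)$, and
$C_\calf(z)=\calf_S(G)$. Also, $\chi_x$ is compatible at $x$, because
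$\chi_z\chi_x=\chi_x$. Hence each $\chi_x$ lies in $\calf$, and every
involution is $\calf$--conjugate to $z$.

\smallskip\noindent\textbf{Step 3.}
We prove that $\calf$ is saturated. The trivial subgroup is fully automized
and receptive, so let $1\ne P\le S$. As $|I(P)|$ is odd, a Sylow 2--subgroup
of $\Aut_\calf(P)$ fixes some $x\in I(P)$. Replace $P$ by $\chi_x(P)$, and
then by a $G$--conjugate in $S$ for which $N_S(P)\in\Syl_2(N_G(P))$. Now
$z\in P$, and its stabilizer has odd index in $\Aut_\calf(P)$. This stabilizer
is $\Aut_G(P)$ by \eqref{fixz}, so $P$ is fully automized in $\calf$.

Let $\varphi\in\Iso_\calf(Q,P)$, and set $y=\varphi^{-1}(z)$. Since
$\Aut_S(P)$ fixes $z$, we have $Q\le N_\varphi\le C_S(y)$. The isomorphism
$\psi=\varphi\chi_y^{-1}\colon\chi_y(Q)\to P$ fixes $z$, so it lies in
$\calf_S(G)$ by \eqref{fixz}. Since $P$ is receptive in $\calf_S(G)$, it
extends to some $\bar\psi\in\Hom_G(N_\psi,S)$. Finally
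$\chi_y(N_\varphi)\le N_\psi$, and $\bar\psi\chi_y|_{N_\varphi}$ extends
$\varphi$. Thus $P$ is receptive in $\calf$.
\end{proof}


\section{The fusion systems of Solomon and Benson}
\label{s:sol}

We now turn to the theorem of Levi and Oliver.

\begin{Thm}\label{main}
Let $G=\Spin_7(q)$, where $q$ is any odd prime power. Let $z$ be its central
involution, and let $S\in\Syl_2(G)$. There is a saturated fusion system
$\calf=\calf_{\Sol}(q)$ over $S$ such that
\begin{enumerate}
\item $C_\calf(z)=\calf_S(G)$, and
\item the involutions of $S$ form a single $\calf$--conjugacy class.
\end{enumerate}
Moreover, $\calf$ has an associated centric linking system, unique up to
isomorphism.
\end{Thm}

The fusion system is obtained from Propositions \ref{glue} and \ref{exists},
and the last statement is Proposition \ref{link}.

Set $\Gbar=\Spin_7(\fqbar)$ and $L=SL_2(\fqbar)$, and let $\sigma$ denote the
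automorphism of either group induced by $x\mapsto x^q$. We work in the
semidirect products $\Gbar\gen\sigma$ and $L\gen\sigma$, where $\gen\sigma$ is
infinite cyclic. Thus $G=C_{\Gbar}(\sigma)$. Lang's theorem \cite{La} says
that if $X$ is a connected algebraic group over $\F_q$, such as $\Gbar$ or
$L$, then every element of the coset $X\sigma$ is $X$--conjugate to $\sigma$.

Fix generators $i,j$ of a quaternion subgroup of order 8 in $SL_2(q)$. The
only involution in $L$ is $-1$, and all elements of order 4 are conjugate to
$i$. Set
\[ C=C_L(i)\cong\fqbar^{\times}
\qquad\text{and}\qquad N=N_L(\gen i)=C\cup Cj. \]
The elements of $Cj$ have order 4 and invert $C$, while $\sigma$ acts on $C$
as one of the two maps $t\mapsto t^{\pm q}$. Since $C$ is divisible, it
follows that
\begin{equation}\label{cosets}
\text{each of the cosets $Cj$, $C\sigma$, $Cj\sigma$ is a single orbit under
conjugation by $C$.}
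\end{equation}

The next lemma, proved in the appendix, contains everything about $\Gbar$
which is used in this section.

\begin{Lem}\label{spin}
There is a $\sigma$--equivariant homomorphism $L^3\to\Gbar$, written
$(x_1,x_2,x_3)\mapsto\trp{x_1,x_2,x_3}$, with kernel $\gen{(-1,-1,-1)}$ and
with $\trp{1,1,-1}=z$, which has the following properties. Let $H$ be its
image, and set
\[ z_1=\trp{-1,1,1},\qquad z_2=\trp{i,-i,i},\qquad w=\trp{j,j,j}. \]
\begin{enumerate}
\item Every involution of $\Gbar$ other than $z$ is conjugate to $z_1$, and
$C_{\Gbar}(z_1)=H$.
\item There is an involution $\tau\in G$ such that
$c_\tau\trp{x_1,x_2,x_3}=\trp{x_2,x_1,x_3}$ for all $x_1,x_2,x_3\in L$. In
particular, $c_\tau$ exchanges $z_1$ and $zz_1=\trp{1,-1,1}$.
\item There is an involution $s\in G$ which commutes with $w$, and such that
\[ c_s\trp{t_1^2,t_2^2,t_3^2}
 =\trp{t_1t_2^{-1}t_3^2,\ t_1^{-1}t_2t_3^2,\ t_1t_2}
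 \qquad\text{for all }t_1,t_2,t_3\in C. \]
In particular (take $t_1=i$, $t_2=t_3=1$), $c_s$ exchanges $z_1$ and $z_2$.
\end{enumerate}
\end{Lem}

Let $C_0$ be the 2--primary part of the torsion abelian group $C$, and set
\[ T=\trp{C_0,C_0,C_0},\qquad D=T\gen w\gen\sigma,\qquad
K=\trp{N,N,N}\gen\sigma. \]
Thus $D\le K\le H\gen\sigma$.

\begin{Defi}\label{theta}
Let $u\in\Z_2$ be the 2--adic integer, given by Hensel's lemma, such that
\[ 2u^2+u+1=0\qquad\text{and}\qquad u\equiv1\pmod4. \]
Let $\delta$ be the automorphism of $N\gen\sigma$ which raises each element of
$C_0$ to the power $u$, and which fixes $j$, $\sigma$, and the elements of odd
order in $C$. Define $\theta\in\Aut(K)$ by
\[ \theta\trp{x_1,x_2,x_3}=\trp{\delta^{-1}(x_3),\,x_2,\,\delta(x_1)}
\qquad\text{and}\qquad\theta(\sigma)=\sigma. \]
\end{Defi}

Here $\delta$ is well defined because its restriction to $C$ fixes $j^2=-1$
and commutes with all power maps. Since $u\equiv1$ (mod 4), it also fixes $i$.
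Hence $\theta^2=\Id$, $\theta(D)=D$, and
\begin{equation}\label{thetaz}
\text{$\theta$ exchanges $z$ and $z_1$, and fixes $zz_1$, $z_2$, and $w$.}
\end{equation}
The following are the two braid relations.

\begin{Lem}\label{braid}
\textup{(a)} $\tau$ normalizes $K$, and
$\theta c_\tau\theta=c_\tau\theta c_\tau$ on $K$.

\textup{(b)} $s$ normalizes $D$, and $\theta c_s\theta=c_s\theta c_s$ on $D$.
\end{Lem}

\begin{proof}
\textbf{(a)} This follows from Lemma \ref{spin}(b): both composites fix
$\sigma$, and both send $\trp{x_1,x_2,x_3}$ to
$\trp{x_1,\delta^{-1}(x_3),\delta(x_2)}$.

\smallskip\noindent\textbf{(b)}
Since $c_s$ and $\theta$ fix $w$ and $\sigma$, we need only consider $T$.
Choose an isomorphism $\Q_2/\Z_2\cong C_0$, and use it in each coordinate to
get a surjection $\Q_2^3\to T$. By Lemma \ref{spin}(c) and Definition
\ref{theta}, $c_s$ and $\theta$ are induced by the linear maps
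$\Sigma(a)=a-\alpha(a)v$ and $\Theta(a)=a-\beta(a)v'$ of $\Q_2^3$, where
\begin{align*}
\alpha(a)&=a_1+a_2-2a_3, & v&=\tfrac12(1,1,-1),\\
\beta(a)&=a_1-u^{-1}a_3, & v'&=(1,0,-u).
\end{align*}
In particular, $s$ normalizes $T$. We have $\alpha(v)=\beta(v')=2$. Set
$\lambda=\alpha(v')=1+2u$ and $\mu=\beta(v)=(1+u)/2u$. Expanding gives
\begin{align*}
\Sigma\Theta\Sigma(a)
 &=a-\bigl(\lambda\mu\,\alpha(a)-\lambda\beta(a)\bigr)v
    -\bigl(\beta(a)-\mu\alpha(a)\bigr)v',\\
\Theta\Sigma\Theta(a)
 &=a-\bigl(\alpha(a)-\lambda\beta(a)\bigr)v
    -\bigl(\lambda\mu\,\beta(a)-\mu\alpha(a)\bigr)v'.
\end{align*}
These maps agree exactly when $\lambda\mu=1$, that is, when $2u^2+u+1=0$.
\end{proof}

Although $\delta$ is defined only on $N\gen\sigma$, it respects conjugation in
$L$ to the extent that we need. Call a subgroup of $L\gen\sigma$ \emph{small}
if it has the form $R\gen g$, where $R\le L$ is a finite 2--group containing
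$-1$, $g\in L\sigma$, and $[g,R]\le\{\pm1\}$.

\begin{Lem}\label{sl2}
Let $Y=R\gen g$ be small.
\begin{enumerate}
\item $Y$ is $L$--conjugate to a subgroup of $N\gen\sigma$.
\item Assume $h\in L$ is such that $Y$ and $hYh^{-1}$ both lie in
$N\gen\sigma$. Then there is $h'\in L$ with $\delta c_h=c_{h'}\delta$ on $Y$.
The same holds for $\delta^{-1}$ in place of $\delta$.
\end{enumerate}
\end{Lem}

\begin{proof}
\textbf{(a)} If $R=\{\pm1\}$, conjugate $g$ to $\sigma$ by Lang's theorem.
Otherwise, choose $r\in R$ which maps to a central involution in $R/\{\pm1\}$.
Then $r$ has order 4, and $Y$ normalizes $\gen r$. Conjugate $r$ to $i$, and
note that the normalizer of $\gen i$ in $L\gen\sigma$ is $N\gen\sigma$.

\smallskip\noindent\textbf{(b)}
If some $r\in R$ has order 8, then $r$ and $hrh^{-1}$ lie in $C$, and so each
has square $\pm i$. Hence $h\in N$, and we take $h'=\delta(h)$.

Now assume that $R$ has no element of order 8, so that $R\cap C\le\gen i$. We
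claim that $tYt^{-1}\le\gen{i,j,\sigma}$ for some $t\in C$. If $R\le C$, use
\eqref{cosets} to conjugate $g$ to $\sigma$ or $j\sigma$. If $R\nleq C$, use
\eqref{cosets} to arrange that $j\in R$, and hence that $R\le\gen{i,j}$. In
that case write $g=t_0\sigma$ or $g=t_0j\sigma$ with $t_0\in C$; then
$t_0^2=gjg^{-1}j^{-1}=\pm1$, and so $t_0\in\gen i$. This proves the claim.

Since $\delta$ is the identity on $\gen{i,j,\sigma}$, it follows that
$\delta=c_a$ on $Y$, where $a=\delta(t)^{-1}t\in C$. For the same reason,
$\delta=c_b$ on $hYh^{-1}$ for some $b\in C$. Take $h'=bha^{-1}$. The argument
for $\delta^{-1}$ is identical.
\end{proof}

We next describe $\Emb(P)$ in terms of $\Gbar$. Let $\gen f$ be an infinite
cyclic group. A \emph{framed embedding} of a finite 2--group $P$ is a
homomorphism
\[ \rho\colon P\times\gen f\longrightarrow\Gbar\gen\sigma \]
which maps $P$ injectively to a subgroup of $\Gbar$ containing $z$, and which
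sends $f$ into $\Gbar\sigma$. Its base point is $\rho^{-1}(z)$. By Lang's
theorem, every framed embedding is $\Gbar$--conjugate to one with
$\rho(f)=\sigma$. Such a $\rho$ maps $P$ into $C_{\Gbar}(\sigma)=G$, and an
element which conjugates one such $\rho$ to another lies in $G$. We can
therefore identify $\Emb(P)$ with the set of $\Gbar$--conjugacy classes
$[\rho]$ of framed embeddings. This identification respects base points and
composition with monomorphisms $P'\to P$.

For $y\in I(P)$, we say that a framed embedding $\rho$ is \emph{adapted to
$y$} if $\rho(y)=z_1$ and the image of $\rho$ lies in $K$. In that case
$\theta\rho$ is a framed embedding with base point $y$.

\begin{Lem}\label{adapt}
Let $\rho$ be a framed embedding of $P$ with base point $x$, and let
$y\in I(P)\smallsetminus\{x\}$.
\begin{enumerate}
\item Some conjugate of $\rho$ is adapted to $y$.
\item If $\rho$ and a conjugate $\rho'$ are both adapted to $y$, then
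$[\theta\rho]=[\theta\rho']$.
\item If $y'\in I(P)\smallsetminus\gen{x,y}$, then some conjugate of $\rho$
sends $(x,y,y')$ to $(z,z_1,z_2)$ and has image in $D$.
\end{enumerate}
\end{Lem}

\begin{proof}
\textbf{(a)} By Lemma \ref{spin}(a), we can assume that $\rho(y)=z_1$. The
image of $\rho$ then lies in the centralizer $H\gen\sigma$ of $z_1$. Take its
preimage in $L^3\gen\sigma$, and regard $L^3\gen\sigma$ as a subgroup of
$(L\gen\sigma)^3$, with $\sigma$ embedded diagonally. The three projections
$Y_1,Y_2,Y_3$ of this preimage are small, since $\rho(f)$ commutes with
$\rho(P)$ and the kernel of $L^3\to H$ is $\gen{(-1,-1,-1)}$. Apply Lemma
\ref{sl2}(a) to each of them.

\smallskip\noindent\textbf{(b)}
An element which conjugates $\rho$ to $\rho'$ centralizes $z_1$, so it has the
form $\trp{h_1,h_2,h_3}$. For each $\nu$, the groups $Y_\nu$ and
$h_\nu Y_\nu h_\nu^{-1}$ lie in $N\gen\sigma$. By Lemma \ref{sl2}(b), there
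are $h_1',h_3'\in L$ such that $\delta c_{h_1}=c_{h_1'}\delta$ on $Y_1$ and
$\delta^{-1}c_{h_3}=c_{h_3'}\delta^{-1}$ on $Y_3$. Then $\trp{h_3',h_2,h_1'}$
conjugates $\theta\rho$ to $\theta\rho'$.

\smallskip\noindent\textbf{(c)}
Assume again that $\rho(y)=z_1$, and write $\rho(y')=\trp{x_1,x_2,x_3}$. As
this is an involution, $x_1^2=x_2^2=x_3^2=\pm1$. The sign is negative, since
otherwise $\rho(y')=\trp{\pm1,\pm1,\pm1}\in\gen{z,z_1}$. So after conjugating
in $H$, we can assume that $\rho(y')=z_2$.

An element of $H$ commutes with $z_2$ exactly when its three coordinates all
centralize $i$ or all invert $i$. Hence the image of $\rho$ lies in
$\Tbar\gen w\gen\sigma$, where $\Tbar=\trp{C,C,C}$. By \eqref{cosets}, after
conjugating in $\Tbar$, we can assume that $g=\rho(f)$ is $\sigma$ or
$w\sigma$. Then $\rho(P)$ lies in $C_{\Tbar}(g)\gen w$. This group is finite,
since $g$ acts on $\Tbar$ by $t\mapsto t^{\pm q}$, and it centralizes $z_1$,
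$z_2$, and $g$. Inside it we can conjugate $\rho(P)$ into the Sylow
2--subgroup $C_T(g)\gen w\le D$.
\end{proof}

\begin{Prop}\label{exists}
The pair $(\Spin_7(q),z)$ has a rebasing rule.
\end{Prop}

\begin{proof}
Fix a class $[\rho]\in\Emb(P)$ with base point $x$, and set $[\rho]^x=[\rho]$.
For any other $y\in I(P)$, choose the representative $\rho$ adapted to $y$,
and set
\[ [\rho]^y=[\theta\rho]. \]
This is well defined by Lemma \ref{adapt}(a,b), and (R1) holds by definition.
In (R2), there is nothing to prove if $\alpha(y)=x$. Otherwise, we need only
note that $\rho\alpha$ is adapted to $y$ whenever $\rho$ is adapted to
$\alpha(y)$.

Consider (R3). If $y=x$ or $y'=y$, it follows from (R1). If $y'=x\ne y$, take
$\rho$ adapted to $y$. Then $\theta\rho$ is adapted to $x$, and
$([\rho]^y)^x=[\theta^2\rho]=[\rho]^x$.

We are left with the case where $x,y,y'$ are distinct. Set
\[ (z',n,J)=\begin{cases}
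(zz_1,\tau,K)&\text{if }y'=xy,\\
(z_2,s,D)&\text{if }y'\ne xy.
\end{cases} \]
By Lemma \ref{adapt}(a,c), we can choose $\rho$ to have image in $J$ and to
send $(x,y,y')$ to $(z,z_1,z')$. Both $\theta$ and $c_n$ act on $J$, and
$\theta(z')=z'$ and $c_n(z')=z_1$ by \eqref{thetaz} and Lemma \ref{spin}.
Hence $\rho$ is adapted to $y$, while $c_n\rho$ and $c_n\theta\rho$ are
adapted to $y'$. By Lemma \ref{braid},
\[ ([\rho]^y)^{y'}=[\theta\rho]^{y'}=[\theta c_n\theta\rho]
 =[c_n\theta c_n\rho]=[\theta c_n\rho]=[\rho]^{y'}. \qedhere \]
\end{proof}

\begin{Rem}
The system $\calf$ given by Propositions \ref{glue} and \ref{exists} is the
one defined in \cite{LO2}, although we make no use of this. Take the Sylow
subgroup $S=S_0\gen\tau$ chosen there, where $S_0\le K$ is a Sylow 2--subgroup
of $C_G(z_1)$. Each $\chi_x$ with $x\ne z$ can be taken of the form
$\theta c_g$ with $g\in G$ and $gC_S(x)g^{-1}\le S_0$. So $\calf$ is generated
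by $\calf_S(G)$ and $\theta|_{S_0}$. The extra generator in \cite{LO2} is
$\theta c_\tau|_{S_0}$, formed with a unit $u\equiv1$ (mod 4) for which
$\pm\Id$ are the only elements of $\gen{\Aut_{\Gbar}(T),\theta|_T}$ acting
trivially on $\gen{z,z_1,z_2}$. For such a unit $(\Theta\Sigma)^3=\pm\Id$, and
the determinant shows that the sign is positive. By the proof of Lemma
\ref{braid}, it is the unit of Definition \ref{theta}.
\end{Rem}


\section{Linking systems and higher limits}
\label{s:link}

We keep the notation of Theorem \ref{main}, and let $\calf$ be the fusion
system just constructed. Two facts about subgroups of rank four will be
needed.

\begin{Lem}\label{rank4}
Assume $z\in P\le S$ and $\rk(Z(P))\ge4$. Then
\begin{enumerate}
\item $P$ is elementary abelian of rank 4; and
\item for each $1\ne x\in P$, there is $\gamma\in\Aut_\calf(P)$ such that
$[\gamma,P]=\gen x$.
\end{enumerate}
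\end{Lem}

\begin{proof}
\textbf{(a)} By Lemma \ref{adapt}(c), $P$ is isomorphic to a subgroup $P'$ of
$T\gen w$. Since $T$ has rank 3, $Z(P')$ contains an element $w'\in Tw$. This
is an involution which inverts $T$, so $P'$ lies in $C_T(w')\times\gen{w'}$,
an elementary abelian group of rank 4.

\smallskip\noindent\textbf{(b)}
After applying $\chi_x$, we can assume that $x=z$. We regard $G$ as a subgroup
of the Clifford algebra of the quadratic space $(\F_q^7,\bb)$, with $z=-1$, as
in the appendix. This space has an orthogonal basis of eigenvectors for $P$.
At least three distinct characters of $P$ occur, because $P/\gen z$ acts
faithfully. Hence there are basis vectors $v,v'$, with distinct characters
$\xi,\xi'$, such that $\bb(v)\bb(v')$ is a square in $\F_q^\times$. Rescale
$v$ to make this product 1. Then $g=vv'$ lies in $G$, and
$aga^{-1}=\xi(a)\xi'(a)g$ for all $a\in P$. Thus $[g,P]=\gen z$, and we take
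$\gamma=c_g$.
\end{proof}

We now state the general results which we use; they hold for any saturated
fusion system $\calf$ over a finite 2--group $S$. A subgroup $P\le S$ is
\emph{$\calf$--centric} if $C_S(Q)\le Q$ for each $\calf$--conjugate $Q$ of
$P$. The orbit category $\mathcal O(\calf^c)$ has these subgroups as objects,
and morphism sets $\Inn(Q)\backslash\Hom_\calf(P,Q)$. Let $\calz$ be the
contravariant functor $P\mapsto Z(P)$ on this category. For a finite group
$\Gamma$ and a $\Z_{(2)}[\Gamma]$--module $A$, let $\Lambda^*(\Gamma;A)$ be
the groups of Jackowski, McClure and Oliver \cite{JMO}. They are the higher
limits of the functor on the 2--subgroup orbit category of $\Gamma$ which is
$A$ at the trivial subgroup and zero elsewhere.

\begin{enumerate}
\item[(L1)] If $\varprojlim^3\calz=0$ and $\varprojlim^2\calz=0$, then $\calf$
has an associated centric linking system, unique up to isomorphism
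\cite[Proposition 3.1]{BLO}.

\item[(L2)] If $\varprojlim^k\calz\ne0$, then $\Lambda^k(\Out_\calf(P);A)\ne0$
for some $\calf$--centric $P$ and some composition factor $A$ of the
$\Out_\calf(P)$--module $Z(P)$. This follows from the long exact sequences for
a filtration of $\calz$, since a functor $\Phi$ to $\Z_{(2)}$--modules which
is supported on the class of $P$ has higher limits
$\Lambda^*(\Out_\calf(P);\Phi(P))$ \cite[Proposition 3.2]{BLO}.

\item[(L3)] Let $A$ be a finite $\F_2[\Gamma]$--module with
$\Lambda^k(\Gamma;A)\ne0$, where $k\ge1$. Then there are 2--subgroups
$1=R_0<R_1<\dots<R_k$ of $\Gamma$ such that $R_k$ is a Sylow 2--subgroup of
$N_\Gamma(R_0)\cap\dots\cap N_\Gamma(R_{k-1})$, and $A$ contains a copy of the
free module $\F_2[R_k]$ (\cite[Proposition 3.5]{O1},
\cite[Lemma III.5.27]{AKO}).
\end{enumerate}

The next proposition completes the proof of Theorem \ref{main}.

\begin{Prop}\label{link}
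For $\calf=\calf_{\Sol}(q)$, we have $\varprojlim^k\calz=0$ for all $k\ge2$.
Hence $\calf$ has an associated centric linking system, unique up to
isomorphism.
\end{Prop}

\begin{proof}
Assume that $\varprojlim^k\calz\ne0$ for some $k\ge2$. Choose $P$ and $A$ as
in (L2), set $\Gamma=\Out_\calf(P)$, and choose $R_1<\dots<R_k$ as in (L3).
Then $z\in P$, since $P$ is centric, and
\[ 4\le 2^k\le|R_k|\le\dim(A)\le\rk(Z(P)). \]
By Lemma \ref{rank4}(a), all of these are equalities, $A=P$, and
$\Gamma=\Aut_\calf(P)$. Thus $k=2$, the group $R_2\in\Syl_2(N_\Gamma(R_1))$
has order 4, and $P\cong\F_2[R_2]$. In particular, $[\gamma,P]$ has rank 2 for
each $1\ne\gamma\in R_2$.

Let $1\ne x\in P$ be fixed by $R_2$, and set
$\Delta=\{\gamma\in\Gamma\mid[\gamma,P]\le\gen x\}$. This is a 2--group
normalized by $R_2$, and it is nontrivial by Lemma \ref{rank4}(b). So some
$1\ne\gamma\in\Delta$ commutes with $R_2$. Then $R_2\gen\gamma$ is a
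2--subgroup of $N_\Gamma(R_1)$, and hence $\gamma\in R_2$. This is impossible,
since $[\gamma,P]$ has rank 1. The last statement now follows from (L1).
\end{proof}


\appendix
\section{Computations in the spinor group}

We first recall some classical facts (see \cite[Chapter II]{Di}). Let
$(V,\bb)$ be a nonsingular quadratic space over $\fqbar$, of dimension at
least 3. In its Clifford algebra, $v^2=\bb(v)$ for $v\in V$, and orthogonal
vectors anticommute. The products of an even number of vectors of norm 1 form
a connected algebraic group $\Spin(V)$. It acts on $V$ by conjugation, and
this gives a surjection onto $SO(V)$ whose kernel is generated by $z=-1$.

If $W\subseteq V$ has an orthonormal basis $v_1,\dots,v_{2m}$, then
$e_W=v_1\cdots v_{2m}$ acts as $-\Id$ on $W$ and as $\Id$ on $W^\perp$. The
Clifford relations give
\begin{equation}\label{cliff}
e_W^2=(-1)^m,\qquad\text{and}\qquad
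g\,e_W\,g^{-1}=\det(g|_W)\,e_W\quad\text{if $g\in\Spin(V)$ preserves $W$.}
\end{equation}

As in \cite{LO1}, we take $V=M\oplus M^0$, where $M=M_2(\fqbar)$, $M^0$ is the
space of matrices of trace zero, and the form on each summand is the
determinant. Then $\Gbar=\Spin(V)$. There are classical isomorphisms
$L\times L\cong\Spin(M)$ and $L\cong\Spin(M^0)$ (see
\cite[pages 142, 199]{Ta}). Together they give a homomorphism $L^3\to\Gbar$,
whose action on $V$ is
\[ \trp{x_1,x_2,x_3}\colon(X,Y)\longmapsto(x_1Xx_2^{-1},\,x_3Yx_3^{-1}). \]
Its kernel is $\gen{(-1,-1,-1)}$, it sends $(1,1,-1)$ to $z$, and its image
$H$ is the full preimage of $SO(M)\times SO(M^0)$.

\begin{proof}[Proof of Lemma \ref{spin}]
Neither $L^3$ nor $C^3$ has a subgroup of index 2. So two homomorphisms from
one of these groups to $\Gbar$ are equal if they agree modulo $\gen z$. It
follows that the above homomorphism commutes with $\sigma$, and that the
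formulas in (b) and (c) need only be checked on $V$. We use the following
orthonormal basis, which is defined over $\F_q$:
\begin{gather*}
e_1=(1,0),\quad e_2=(i,0),\quad e_3=(j,0),\quad e_4=(ij,0),\\
e_5=(0,j),\quad e_6=(0,ij),\quad e_7=(0,i).
\end{gather*}

\noindent\textbf{(a)}
An involution other than $z$ has the form $\pm e_W$, where $W\ne0$ is its
$(-1)$--eigenspace. By \eqref{cliff}, $\dim(W)=4$. So the involution is a
product of four orthonormal vectors, and $SO(V)$ is transitive on orthonormal
4--tuples. Since $z_1=\pm e_M$, \eqref{cliff} also shows that
$C_{\Gbar}(z_1)=H$.

\smallskip\noindent\textbf{(b)}
Set $\tau=e_1e_5e_6e_7$, an involution fixed by $\sigma$. It acts by
$(X,Y)\mapsto(-X^*,-Y)$, where $X^*$ is the adjugate of $X$. The formula
follows, since $(x_1X^*x_2^{-1})^*=x_2Xx_1^{-1}$ for $x_1,x_2\in L$.

\smallskip\noindent\textbf{(c)}
Set
\[ s=\tfrac12\,e_1e_2(e_3-e_5)(e_4-e_6). \]
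This is fixed by $\sigma$, and it is an involution by \eqref{cliff}. It
negates $e_1$ and $e_2$, exchanges $e_3$ with $e_5$ and $e_4$ with $e_6$, and
fixes $e_7$. The $(-1)$--eigenspace of $w$ is $\gen{e_2,e_4,e_6,e_7}$. As $s$
preserves this space and has determinant 1 on it, $s$ commutes with $w$ by
\eqref{cliff}.

For $t_1,t_2,t_3\in C$, the element $\trp{t_1,t_2,t_3}$ fixes $e_7$, and acts
on the planes $\gen{e_1,e_2}$, $\gen{e_3,e_4}$, $\gen{e_5,e_6}$ as left
multiplication by $t_1t_2^{-1}$, $t_1t_2$, $t_3^2$, respectively. Conjugation
by $s$ exchanges the last two multipliers. So both sides of the formula in (c)
fix $e_7$, and act on the three planes with multipliers $t_1^2t_2^{-2}$,
$t_3^4$, $t_1^2t_2^2$.
\end{proof}


\end{document}
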